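\documentclass[11pt]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{An integral fluctuation theorem without kinetic parameters for systems with unidirectional transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jump processes with unidirectional transitions obey integral fluctuation theorems whose exponents contain the rates of these transitions, or other kinetic information. We show how to remove this information. When all unidirectional transitions lead to one state, as in resetting, each such jump can be assigned the logarithm of a ratio of residence times read off the realization itself. The resulting exponential average equals the extinction probability of a branching process, and is exactly one up to a threshold rate. Both this assignment and the threshold are shown to be unavoidable. For arbitrary networks and time dependent rates we derive an exact theorem for $M$ copies of the system, which reduces to that of Rahav and Harbola at $M=1$. The unidirectional rates enter its exponent only on an event that is exponentially rare in $M$, and its second law is optimal up to a term that does not grow with $M$.
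\end{abstract}

\maketitle

\section{Introduction}

Fluctuation theorems turn the second law into an equality that holds at any distance from equilibrium~\cite{Jarzynski1997,Lebowitz1999,Seifert2005,Seifert2012}. Much of their usefulness comes from what they leave out. The entropy that a realization delivers to its environment is fixed by energies, temperatures and chemical potentials, and can be evaluated without knowing how fast any transition is.

This property rests on microreversibility, which lets the waiting time factors of a realization cancel against those of its time reverse. Models of spontaneous emission, of irreversible enzymatic steps and of stochastic resetting contain transitions that have no reverse, and the cancellation then fails. Rahav and Harbola~\cite{Rahav2014} showed that an integral fluctuation theorem survives. Its exponent is the entropy produced by the bidirectional transitions, plus the rate of each unidirectional transition multiplied by a difference of two residence times. They also asked whether a unidirectional transition can be given an affinity.

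Later work has tightened the associated second law, but has kept kinetic information in the exponent. Fuchs, Goldt and Seifert~\cite{Fuchs2016} found a stronger inequality for resetting. Pal and Rahav~\cite{Pal2017}, whose work is the closest to ours, obtained it from a fluctuation theorem that uses both the resetting rates and the probability distribution of the system. The theorem for partial entropy production~\cite{Shiraishi2015} needs the same input. Effective affinities~\cite{Polettini2017} depend on the kinetics of the rest of the network, and the relations of Manzano {\em et al.}~\cite{Manzano2024} use reference distributions propagated with the transition probabilities. Busiello, Gupta and Maritan~\cite{Busiello2020} justified the stronger inequality on general networks, and left open the definition of an entropy production with the correct statistics on single realizations.

Here we derive fluctuation theorems in which the contribution of the unidirectional jumps is computed from the observed realizations alone. We call such a contribution {\em rate free}. It attains the stronger second law without being tuned to the system. To our knowledge no earlier fluctuation theorem has both properties.

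In Sec.~\ref{sec:simple} we derive the identity for the four state model of Ref.~\cite{Rahav2014}. Section~\ref{sec:gen} extends it to all networks whose unidirectional transitions share a target, and then treats arbitrary networks and driving. In Sec.~\ref{sec:opt} we show that the results are optimal, and Sec.~\ref{sec:sum} is a summary.

\section{A simple model}
\label{sec:simple}

Four states form a ring $1$--$2$--$3$--$4$--$1$ of bidirectional transitions, with $R_{ij}>0$ the rate of $j\to i$. There is also a unidirectional transition $2\to4$ with rate $K$. We write $r_i=\sum_{j\ne i}R_{ji}$ for the escape rate through bidirectional transitions only. A realization $\gamma$ spends a time $\tau_i$ in state $i$ and makes $N$ unidirectional jumps. Its bidirectional jumps deliver the entropy
\begin{equation}
S=\sum_{\text{jumps }j\to i}\ln\frac{R_{ij}}{R_{ji}}
\end{equation}
to the medium. For an observation of fixed duration $t_f$, with $p_i(t)$ the solution of the master equation, let $\Delta S_{rev}=S+\ln[p_{\gamma(0)}(0)/p_{\gamma(t_f)}(t_f)]$. The theorem of Ref.~\cite{Rahav2014} is
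\begin{equation}
\label{eq:RH}
\left<e^{-\Delta S_{rev}+K(\tau_2-\tau_4)}\right>=1 .
\end{equation}

We instead prepare the system in state $4$ and observe it until $\tau_4$ reaches a prescribed value $\ell$. The realization then ends where it began. It consists of excursions away from state $4$, which start at the points of a Poisson process of rate $r_4$ on $[0,\ell]$. An excursion is {\em interrupted} if it ends with the unidirectional jump, and {\em ordinary} otherwise. Let $\tau_2^{0}$ be the part of $\tau_2$ that belongs to ordinary excursions. The quantity we study is
\begin{equation}
\label{eq:sigma}
\Sigma=S+N\ln\frac{\tau_4}{\tau_2}+\ln\frac{\tau_2}{\tau_2^{0}},
\end{equation}
where the last two terms are taken to be zero if $N=0$.

An excursion $e$ that spends a time $x(e)$ in state $2$ has the weight $\nu(e)$, equal to the product of the rates of its jumps times $\exp[-\sum_{i\neq4}r_i\tau_i(e)-Kx(e)]$. The total weight of all excursions is $r_4$. Multiplication by $e^{-S(e)}$ replaces each bidirectional rate by that of the opposite jump. The result is best expressed through the {\em free} process, which has $K=0$. Let $\mu_4$ be the weight of its excursions, and let $\mu_2$ be the probability density of a free path that starts in state $2$ and is stopped on reaching state $4$. With $\overline e$ the time reverse of $e$,
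\begin{equation}
\label{eq:reverse}
e^{-S(e)}\nu(e)=e^{-Kx(e)}\times
\begin{cases}
\mu_4(\overline e), & e\text{ ordinary},\\
K\mu_2(\overline e), & e\text{ interrupted}.
\end{cases}
\end{equation}

The probability density of $k$ given ordinary excursions and $N$ given interrupted ones is $e^{-r_4\ell}\ell^{k+N}\prod\nu(e)/(k!\,N!)$. After inserting Eq.~(\ref{eq:reverse}), the sum over $k$ rebuilds the normalized distribution of a free realization stopped at $\tau_4=\ell$. Denote by $x_0$ the time that this free realization spends in state $2$. Denote by $x_1,\dots,x_N$ the times spent there by $N$ independent paths drawn from $\mu_2$, and by $\mathrm E$ the average over all these variables. Then $\tau_2^0=x_0$ and $\tau_2=x_0+\dots+x_N$. The factor $\ell^N$ cancels against $\tau_4^{-N}$, which leaves
\begin{equation}
\label{eq:series}
\left<e^{-\Sigma}\right>=\sum_{N=0}^\infty\frac{K^N}{N!}\,
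\mathrm E\left[e^{-K\tau_2}\,x_0\,\tau_2^{N-1}\right].
\end{equation}
In the $N=0$ term $x_0\tau_2^{-1}$ stands for $1$.

We sum the series with the tree counting that underlies the classical formula for the total progeny of a branching process~\cite{Dwass1969}. Cayley's formula in its weighted form states that
\begin{equation}
\label{eq:cayley}
x_0(x_0+\dots+x_N)^{N-1}=\sum_{T}\prod_{c=0}^N x_c^{k_c}.
\end{equation}
Here $T$ runs over trees on the labels $0,\dots,N$ rooted at $0$, and $k_c$ is the number of children of $c$.

Now consider a population whose ancestor carries the value $x_0$. An individual carrying $x$ has a Poisson number of children with mean $Kx$, and each child draws its own value independently from $\mu_2$. A family tree with ordered siblings has probability $\mathrm E\prod_c e^{-Kx_c}(Kx_c)^{k_c}/k_c!$. Its $N$ descendants can be labeled in $N!$ ways, while the siblings in a labeled tree can be ordered in $\prod_c k_c!$ ways. By Eq.~(\ref{eq:cayley}), the $N$th term of Eq.~(\ref{eq:series}) is therefore the probability that the ancestor has exactly $N$ descendants. The whole series is the probability that the population dies out.

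This probability is easily computed. Per unit time spent in state $4$, the free process starts excursions that reach state $2$ at a rate $a$. The corresponding rate from $2$ to $4$ is $b$. They are
\begin{equation}
a=\frac{R_{14}R_{21}}{R_{21}+R_{41}}+\frac{R_{34}R_{23}}{R_{23}+R_{43}},\qquad
b=\frac{R_{12}R_{41}}{R_{21}+R_{41}}+\frac{R_{32}R_{43}}{R_{23}+R_{43}}.
\end{equation}
Each $x_c$ with $c\ge1$ is exponentially distributed with rate $b$, and $x_0$ is a sum of a Poisson number, with mean $a\ell$, of such variables. The line of a single descendant dies out with probability $q$, the smallest root of $q=b/[b+K(1-q)]$. Thus $q=\min(1,b/K)$, and the extinction probability is $\mathrm E\,e^{-K(1-q)x_0}=e^{-a\ell(1-q)}$. We arrive at the integral fluctuation theorem
\begin{equation}
\label{eq:ift}
\left<e^{-S}\left(\frac{\tau_2}{\tau_4}\right)^{N}\frac{\tau_2^0}{\tau_2}\right>=
\begin{cases}
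1, & K\le b,\\
e^{-a\ell(1-b/K)}, & K>b,
\end{cases}
\end{equation}
which is exact for every $\ell$. Apart from the medium entropy, the averaged quantity involves only a count and three measured times. The bidirectional rates used in Ref.~\cite{Rahav2014} give $b\simeq2.64$, so both values of $K$ considered there, $0.3$ and $2.3$, lie below the threshold.

The average never exceeds one, and Markov's inequality gives $\mathrm{Prob}(\Sigma\le-s)\le e^{-s}$ for all rates. Hence, with probability at least $1-e^{-s}$,
\begin{equation}
\label{eq:single}
S> N\ln\frac{\tau_2}{\tau_4}+\ln\frac{\tau_2^0}{\tau_2}-s .
\end{equation}
This is a second law for one realization, and it can be evaluated without a kinetic model. We use it in place of Jensen's inequality because $\Sigma$ is infinite when $N>0$ and $\tau_2^0=0$, an event whose probability is exponentially small in $\ell$.

For large $\ell$ the last term of Eq.~(\ref{eq:sigma}) tends to a finite constant. With $t$ the elapsed time, $q_{rev}=\lim S/t$, and $p$ the steady state, the ergodic theorem gives almost surely
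\begin{equation}
\label{eq:limit}
\frac{\Sigma}{t}\to q_{rev}-Kp_2\ln\frac{p_2}{p_4}=\sigma,\qquad
\sigma\equiv\sum_{i<j}(R_{ij}p_j-R_{ji}p_i)\ln\frac{R_{ij}p_j}{R_{ji}p_i}.
\end{equation}
The equality expresses the stationarity of the Shannon entropy. The rate $\sigma\ge0$ is the entropy production of Refs.~\cite{Fuchs2016,Busiello2020}. The quantity obeying Eq.~(\ref{eq:RH}) grows faster, at the rate $\sigma+Kp_2[\ln(p_2/p_4)+p_4/p_2-1]$. The term whose meaning was left open in Ref.~\cite{Rahav2014} is thus the gap between the two second laws.

\section{Generalizations}
\label{sec:gen}

We first allow any finite connected network of bidirectional transitions, together with any number of unidirectional transitions $u\to0$ that share the target $0$. Their rates are $K_u$, and $K_i=0$ for the other states. We assume that a unidirectional jump can be distinguished from a bidirectional one between the same states. This setting includes resetting with state dependent rates.

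The system starts in $0$ and is observed until $\tau_0=\ell$. Let $N_u$ count the unidirectional jumps from $u$. Let $B_{uw}$ be the fraction of $\tau_u$ that belongs to excursions interrupted by a jump from $w$, with $B_{uw}=0$ if $\tau_u=0$. We define
\begin{equation}
\label{eq:phistar}
\Sigma=S-\ln\Phi_*,\qquad
\Phi_*=\det(I-B)\prod_u\left(\frac{\tau_u}{\tau_0}\right)^{N_u}.
\end{equation}
For a single unidirectional transition this is Eq.~(\ref{eq:sigma}).

Equation~(\ref{eq:reverse}) carries over. An excursion interrupted at $u$ becomes a free path from $u$ to $0$, with a prefactor $K_u$. The steps leading to Eq.~(\ref{eq:series}) now give
\begin{equation}
\label{eq:series2}
\left<e^{-\Sigma}\right>=\sum_{\{N_u\}}\mathrm E\left[\det(I-B)\prod_u\frac{(K_u\tau_u)^{N_u}}{N_u!}e^{-K_u\tau_u}\right].
\end{equation}
Label the free realization by $0$ and the $N=\sum_uN_u$ free paths by $c=1,\dots,N$. Let $u(c)$ be the starting state of path $c$, and let $x_u(d)$ be the time that piece $d$ spends in $u$, so that $\tau_u=\sum_{d=0}^Nx_u(d)$. With $\pi(c)$ the parent of $c$ in the tree $T$, the matrix tree theorem~\cite{Chaiken1982} gives
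\begin{equation}
\label{eq:tree}
\sum_T\prod_{c=1}^Nx_{u(c)}(\pi(c))
=\det\left[\tau_{u(c)}\delta_{cd}-x_{u(c)}(d)\right]_{c,d=1}^N
=\det(I-B)\prod_u\tau_u^{N_u}.
\end{equation}
The second step uses $\det(I-XY)=\det(I-YX)$ with $X_{cu}=\delta_{u(c),u}$ and $Y_{ud}=x_u(d)/\tau_u$, for which $YX=B$. Determinants of this kind are familiar from multitype branching~\cite{Good1960,Chaumont2016}. Equation~(\ref{eq:tree}) also shows that $\Phi_*\ge0$.

Let each piece $d$ have a Poisson number, with mean $K_ux_u(d)$, of children that are free paths starting in $u$. The labeling argument of Sec.~\ref{sec:simple}, applied to each type $u$, identifies the terms of Eq.~(\ref{eq:series2}) with the probabilities of having exactly $N_u$ descendants of each type. Their sum is again an extinction probability.

The descendants behave as particles that move with the free dynamics, split in two at rate $K_i$ while in $i$, and are removed at $0$. Let $q_i>0$ be the probability that a population started from one particle in $i$ dies out. Conditioning on the first event gives
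\begin{equation}
\label{eq:q}
\sum_{j\ne i}R_{ji}(q_j-q_i)+K_iq_i(q_i-1)=0\quad(i\ne0),\qquad q_0=1.
\end{equation}
The ancestor launches excursions into $j$ at rate $R_{j0}$ during a time $\ell$, and each of them dies out with probability $q_j$. Therefore
\begin{equation}
\label{eq:main}
\left<e^{-\Sigma}\right>=e^{-\kappa\ell},\qquad\kappa=\sum_{j\neq0}R_{j0}(1-q_j).
\end{equation}

The mean particle numbers evolve with the matrix $A$, defined for $i,j\ne0$ by $A_{ij}=R_{ij}$ off the diagonal and $A_{ii}=K_i-r_i$. Let $\Lambda$ be its largest real eigenvalue. An irreducible branching process in which particles can die becomes extinct with probability one exactly when this eigenvalue is not positive~\cite{Athreya1972}. We apply this to each connected component of the network with $0$ removed, and find that {\em the average in Eq.~(\ref{eq:main}) equals one if and only if $\Lambda\le0$}.

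Ordinary excursions visit every state with positive probability, so the row sums of $B$ converge to limits smaller than one as $\ell\to\infty$. The determinant then has a positive limit, and $\Sigma/t\to\sigma$ as in Eq.~(\ref{eq:limit}).

We next turn to an arbitrary finite network, with unidirectional transitions $\alpha^-\to\alpha^+$ of rate $K_\alpha(t)$, observed for a fixed time $t_f$. All rates may depend on time. We take them, and the quantities $\ln(R_{ij}/R_{ji})$ on the bidirectional links, to be bounded and piecewise continuous. We also take $p_i(0)>0$ for all $i$, so that $p_i(t)\ge p_{\min}>0$ on $[0,t_f]$.

Residence times are now replaced by occupation numbers. Consider $M$ independent copies of the system, of which $n_i$ are in state $i$, and let $\Delta S_{rev}$ be summed over the copies. As in Ref.~\cite{Rahav2014} we compare with an auxiliary dynamics, which starts from $p(t_f)$, runs the protocol backwards and keeps the bidirectional rates. The new ingredient is that we couple the copies. Each copy in $\alpha^+$ jumps to $\alpha^-$ at the rate
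\begin{equation}
\overline K_\alpha=K_\alpha\,\frac{\max(n_{\alpha^-},1)}{n_{\alpha^+}} .
\end{equation}
When neither state is empty, the total rate of these jumps is $K_\alpha n_{\alpha^-}$. This is also the total rate of the physical jumps, so the waiting time factors cancel.

Time reversal is a bijection between the allowed realizations of the two dynamics. The logarithm of the ratio of their probability densities is
\begin{align}
\label{eq:sigmaM}
\Sigma_M&=\Delta S_{rev}+\sum_{\text{jumps }\alpha}\ln\frac{n_{\alpha^+}}{\max(n_{\alpha^-},1)}+D,\\
D&=\sum_\alpha\int_0^{t_f}dt\,K_\alpha\left[\mathbf 1(n_{\alpha^-}=0,\,n_{\alpha^+}>0)-n_{\alpha^-}\mathbf 1(n_{\alpha^+}=0)\right].\nonumber
\end{align}
The sum runs over the unidirectional jumps of all copies, with occupation numbers taken just after the jump. Normalization of the auxiliary dynamics gives
\begin{equation}
\label{eq:iftM}
\left<e^{-\Sigma_M}\right>=1
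\end{equation}
for every $M$ and all rates. At $M=1$ the jump terms vanish and the bracket in $D$ equals $n_{\alpha^+}-n_{\alpha^-}$. This is the general theorem of Rahav and Harbola.

For larger $M$, the rates $K_\alpha$ appear in the exponent only while some state is empty. If that never happens, $\Sigma_M$ coincides with
\begin{equation}
\Sigma_M^*=\Delta S_{rev}+\sum_{\text{jumps }\alpha}\ln\frac{n_{\alpha^+}}{n_{\alpha^-}} .
\end{equation}
A state is either empty initially or is emptied by the departure of its only occupant. Bounding the probability of the latter by the mean number of such departures, we find
\begin{equation}
\mathrm{Prob}(\Sigma_M\ne\Sigma_M^*)\le\sum_i\left[(1-p_i(0))^M+\int_0^{t_f}dt\,h_iMp_i(1-p_i)^{M-1}\right]\le CMe^{-Mp_{\min}} .
\end{equation}
Here $h_i$ is the total escape rate from $i$, and $C$ and $c$ denote positive constants independent of $M$. The dynamical term of Eq.~(\ref{eq:RH}) is in this sense a finite size effect.

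The quantity $\Sigma_M^*$ also obeys a relation of its own. Use the auxiliary rates $K_\alpha n_{\alpha^-}/n_{\alpha^+}$, and kill the auxiliary process at the rate $\sum_\alpha K_\alpha n_{\alpha^-}\mathbf 1(n_{\alpha^+}=0)$. The waiting time factors then cancel everywhere, and $\langle e^{-\Sigma_M^*}\rangle$ is the probability of survival. It is at most one for all rates.

To bound it from below, let $\mathbf R$ and $\mathbf K$ be the rate matrices of the bidirectional and unidirectional transitions. Let $\rho(s)$ solve $d\rho/ds=(\mathbf R-\mathbf K)\rho$, with rates taken at $t_f-s$ and $\rho(0)=p(t_f)$. Suppose that all components of $\rho$ stay positive up to $s=t_f$, as they do for weak enough unidirectional rates. Until a state first becomes empty, $n(s)-n(0)-\int_0^s(\mathbf R-\mathbf K)n\,ds'$ is a martingale with unit jumps occurring at a total rate of at most $CM$. The probability that it reaches a size $\epsilon M$ is at most $Ce^{-cM}$~\cite{Darling2008}. Hoeffding's inequality gives the same bound for $n(0)-M\rho(0)$. For small enough $\epsilon$, Gronwall's inequality then keeps $n/M$ so close to $\rho$ that no state empties, and no killing occurs. Under this positivity condition,
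\begin{equation}
1-Ce^{-cM}\le\left<e^{-\Sigma_M^*}\right>\le1 .
\end{equation}

Finally, a single realization of an arbitrary network with constant rates obeys a rate free inequality at fixed $t_f$. Giving the reversed transitions arbitrary rates $\lambda_\alpha$ leads to the known identity~\cite{Rahav2014,Pal2017}
\begin{equation}
\left<e^{-\Delta S_{rev}}\prod_\alpha\left(\frac{\lambda_\alpha}{K_\alpha}\right)^{N_\alpha}e^{K_\alpha\tau_{\alpha^-}-\lambda_\alpha\tau_{\alpha^+}}\right>=1 .
\end{equation}
Following the method of universal inference in statistics~\cite{Wasserman2020}, we average over $\lambda_\alpha$ and minimize over $K_\alpha$. With the density $t_0e^{-\lambda t_0}$, for any fixed $t_0>0$, the average of $\lambda^Ne^{-\lambda\tau}$ is $t_0N!/(\tau+t_0)^{N+1}$. Using $K^{-N}e^{K\tau}\ge(e\tau/N)^N\ge\tau^N/N!$ we obtain
\begin{equation}
\label{eq:mix}
\left<e^{-\Delta S_{rev}}\prod_\alpha\left(\frac{\tau_{\alpha^-}}{\tau_{\alpha^+}+t_0}\right)^{N_\alpha}\frac{t_0}{\tau_{\alpha^+}+t_0}\right>\le1 .
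\end{equation}
The same ratio of residence times appears, now with a correction to the exponent that is logarithmic in $t_f$.

\section{Optimality of the exponential average}
\label{sec:opt}

One may ask whether another functional could remove the threshold in Eq.~(\ref{eq:main}), assign a different affinity, or give a stronger second law. We answer these questions in turn.

Return to the network with a common target, observed until $\tau_0=\ell$. Let $\Phi(\gamma)\ge0$ be any functional that does not depend on the rates. The average $\langle e^{-S}\Phi\rangle$ is the integral of $\Phi$ against
\begin{equation}
\label{eq:weight}
e^{-S}P(\gamma)=\prod_{\text{jumps }i\to j}R_{ij}\,\prod_uK_u^{N_u}\,\exp\Big[-\sum_ih_i\tau_i\Big],\qquad h_i=r_i+K_i ,
\end{equation}
where the first product is over bidirectional jumps. Consider the change of rates
\begin{equation}
\label{eq:gauge}
R_{ij}\to R_{ij}e^{\phi_i-\phi_j},\qquad K_u\to K_ue^{\phi_u},\qquad\phi_0=0 .
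\end{equation}
Every jump $i\to j$, of either kind, gains a factor $e^{\phi_i-\phi_j}$ in Eq.~(\ref{eq:weight}). These factors cancel because the realization is closed, so only the $h_i$ are affected.

Choose $\phi_i=\ln q_i$, which is the usual conditioning of a branching process on extinction~\cite{Athreya1972}. Dividing Eq.~(\ref{eq:q}) by $q_i$ shows that $h_i$ is unchanged for $i\neq0$, while $h_0$ decreases by $\kappa$. With a prime denoting the average at the new rates,
\begin{equation}
\left<e^{-S}\Phi\right>=e^{-\kappa\ell}\left<e^{-S}\Phi\right>' .
\end{equation}
It follows that {\em any rate free functional with $\langle e^{-S}\Phi\rangle\le1$ for all rates satisfies $\langle e^{-S}\Phi\rangle\le e^{-\kappa\ell}$}. None can have average one for all rates. The functional $\Phi_*$ attains the largest possible average at all rates simultaneously, and for every $\ell$.

For the second question, suppose only that $\langle e^{-S}\Phi\rangle=1$ on a nonempty open set of rates with $\Lambda<0$. We use the completeness of exponential families~\cite{Lehmann2005}. Let $\theta$ collect the logarithms of the rates. Let $Z_\Phi(\theta,h)$ be the integral of $\Phi$ against Eq.~(\ref{eq:weight}), with the factor $e^{-h_0\ell}$ omitted and the remaining $h_i$ treated as independent variables. This is the Laplace transform of a positive measure on the jump counts and residence times.

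By assumption and by Eq.~(\ref{eq:main}), $Z_\Phi$ and $Z_{\Phi_*}$ are finite and equal at the points $(\theta,h(\theta))$ of the open set. Both are invariant when Eq.~(\ref{eq:gauge}) is applied to $\theta$ with $h$ held fixed. They therefore also agree at the points $(\theta^\phi,h(\theta))$, where $\theta^\phi$ denotes the transformed rates. To first order in $\phi$, Eq.~(\ref{eq:gauge}) changes $h_i(\theta)$ by
\begin{equation}
\sum_{j\neq i}R_{ji}(\phi_j-\phi_i)+K_i\phi_i=(A^{T}\phi)_i .
\end{equation}
Since $\Lambda<0$, the matrix $A$ is invertible. The map $(\theta,\phi)\mapsto(\theta^\phi,h(\theta))$ thus has a surjective derivative at $\phi=0$, and its image contains an open set. Laplace transforms that are finite and equal on an open set belong to the same measure.

The density $P(\gamma)$ depends only on the jump counts and residence times. Hence $\Phi$ and $\Phi_*$ have the same conditional average given these data. Under this conditioning the allowed sequences of states are equally likely, and the individual waiting times in $u$ are a uniform random partition of $\tau_u$. The conditional average of $\det(I-B)$ is therefore a function $f$ of the jump counts alone, and
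\begin{equation}
\label{eq:unique}
\left<\Phi\,\middle|\,\text{counts},\tau\right>=f(\text{counts})\prod_u\left(\frac{\tau_u}{\tau_0}\right)^{N_u}.
\end{equation}
{\em Every rate free integral fluctuation theorem in this setting has this conditional average.} This answers the question of Ref.~\cite{Rahav2014} for an observer who does not know the rates. The only affinity available for the jump $u\to0$ is $\ln(\tau_0/\tau_u)$.

For the third question we return to $M$ copies of an arbitrary driven network. Define $\sigma(t)$ by the expression in Eq.~(\ref{eq:limit}), with the instantaneous rates and distribution, and set
\begin{equation}
Q=\sum_\alpha\int_0^{t_f}dt\,K_\alpha p_{\alpha^-}\ln\frac{p_{\alpha^-}}{p_{\alpha^+}} .
\end{equation}
By the master equation, the Shannon entropy of one copy changes by $\int dt\sum_{i\ne j}R_{ji}p_i\ln(p_i/p_j)+Q$. Adding the medium entropy gives $\langle\Delta S_{rev}\rangle=M\int\sigma\,dt+MQ$.

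Consider any fixed functional $\Phi\ge0$ of the $M$ realizations, which may even depend on the $K_\alpha(t)$. Suppose that $\langle e^{-\Delta S_{rev}}\Phi\rangle\le1$ for all bidirectional rates, and with any normalized distribution in place of $p(t_f)$ in $\Delta S_{rev}$. This class contains the terms added to $\Delta S_{rev}$ in Eqs.~(\ref{eq:RH}) and (\ref{eq:sigmaM}). It also contains those obtained from any fixed choice of reversed rates $\lambda_\alpha(t)$.

Given the physical system, apply the hypothesis to the bidirectional rates $R'_{ij}=R_{ji}p_i/p_j$, keeping $K_\alpha$, $p(0)$ and the physical $p(t_f)$. Written as an average over the physical process, it reads $\langle\Phi\prod_{\text{copies}}L\rangle\le1$, where
\begin{equation}
L=\frac{p_{\gamma(t_f)}(t_f)}{p_{\gamma(0)}(0)}\,\prod_{\text{jumps }i\to j}\frac{p_i}{p_j}\;\exp\left[\int_0^{t_f}dt\,\big(r_{\gamma(t)}-r'_{\gamma(t)}\big)\right]
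\end{equation}
and the product is over bidirectional jumps. The integral has zero mean, since $\sum_ip_ir'_i=\sum_ip_ir_i$. The Shannon entropy balance then gives $\langle\ln L\rangle=-Q$, and Jensen's inequality gives $\langle\ln\Phi\rangle\le MQ$. Every member of the class thus obeys
\begin{equation}
\label{eq:lower}
\left<\Delta S_{rev}-\ln\Phi\right>\ge M\int_0^{t_f}\sigma\,dt .
\end{equation}

It remains to compare $\Sigma_M$ with this bound. Jumps of type $\alpha$ occur at the mean rate $MK_\alpha p_{\alpha^-}$. Just after such a jump, $n_{\alpha^+}=1+m_+$ and $n_{\alpha^-}=m_-$, where $m_\pm$ are binomial with $M-1$ trials and probabilities $p_{\alpha^\pm}$. Concavity of the logarithm gives
\begin{equation}
\left<\ln(1+m_+)\right>\le\ln(Mp_{\alpha^+})+\frac1{Mp_{\alpha^+}} .
\end{equation}
For $m_-$ we use $\ln\max(m,1)\ge\ln(1+m)-2/(1+m)$, together with the binomial bound $\langle(1+m_-)^{-1}\rangle\le1/(Mp_{\alpha^-})$. With Jensen's inequality these give
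\begin{equation}
-\left<\ln\max(m_-,1)\right>\le-\ln(Mp_{\alpha^-})+\frac2{Mp_{\alpha^-}} .
\end{equation}
Finally, $\langle D\rangle\le\sum_\alpha\int K_\alpha\,dt$. Collecting the terms, we find for every $M$
\begin{equation}
\label{eq:sandwich}
0\le\left<\Sigma_M\right>-M\int_0^{t_f}\sigma\,dt\le\sum_\alpha\int_0^{t_f}dt\,K_\alpha\left(3+\frac{p_{\alpha^-}}{p_{\alpha^+}}\right).
\end{equation}
The right hand side does not depend on $M$. By contrast, the theorem of Ref.~\cite{Rahav2014}, applied to each copy, misses the bound~(\ref{eq:lower}) by an amount proportional to $M$. The tuned reversed rates $\lambda_\alpha=K_\alpha p_{\alpha^-}/p_{\alpha^+}$ reach the bound, but require the rates and the solution of the master equation for the system at hand. The single functional $\Sigma_M$ comes within a constant of it for every system.

\section{Summary}
\label{sec:sum}

We have shown that a fluctuation theorem for systems with unidirectional transitions does not need the rates of these transitions. When they share a target, the exponential average of Eq.~(\ref{eq:main}) is an extinction probability and equals one up to an explicit threshold. No rate free functional can remove the threshold, and Eq.~(\ref{eq:unique}) fixes the affinity of a unidirectional jump to be the logarithm of a ratio of residence times.

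For general networks and driving, Eq.~(\ref{eq:iftM}) extends the theorem of Rahav and Harbola from one copy to any number. As copies are added, the dynamical term vanishes except with exponentially small probability, and the second law per copy approaches the best possible one.

The exact identity for a single realization requires constant rates, a common target, and an observation that is stopped by the residence time in that target. For a single realization with several targets we have obtained only the inequality~(\ref{eq:mix}). Whether its logarithmic correction can be removed remains open.

\begin{thebibliography}{99}

\bibitem{Jarzynski1997}
C. Jarzynski, {\em Phys. Rev. Lett.} {\bf 78}, 2690 (1997).

\bibitem{Lebowitz1999}
J. L. Lebowitz and H. Spohn, {\em J. Stat. Phys.} {\bf 95}, 333 (1999).

\bibitem{Seifert2005}
U. Seifert, {\em Phys. Rev. Lett.} {\bf 95}, 040602 (2005).

\bibitem{Seifert2012}
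U. Seifert, {\em Rep. Prog. Phys.} {\bf 75}, 126001 (2012).

\bibitem{Rahav2014}
S. Rahav and U. Harbola, {\em J. Stat. Mech.} (2014) P10044; arXiv:1409.4037.

\bibitem{Fuchs2016}
J. Fuchs, S. Goldt, and U. Seifert, {\em EPL} {\bf 113}, 60009 (2016).

\bibitem{Pal2017}
A. Pal and S. Rahav, {\em Phys. Rev. E} {\bf 96}, 062135 (2017); arXiv:1709.09330.

\bibitem{Shiraishi2015}
N. Shiraishi and T. Sagawa, {\em Phys. Rev. E} {\bf 91}, 012130 (2015).

\bibitem{Polettini2017}
M. Polettini and M. Esposito, {\em Phys. Rev. Lett.} {\bf 119}, 240601 (2017).

\bibitem{Manzano2024}
G. Manzano, G. Karde\c{s}, \'E. Rold\'an, and D. H. Wolpert, {\em Phys. Rev. X} {\bf 14}, 021026 (2024); arXiv:2307.05713.

\bibitem{Busiello2020}
D. M. Busiello, D. Gupta, and A. Maritan, {\em Phys. Rev. Research} {\bf 2}, 023011 (2020); arXiv:1904.03499.

\bibitem{Dwass1969}
M. Dwass, {\em J. Appl. Probab.} {\bf 6}, 682 (1969).

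\bibitem{Chaiken1982}
S. Chaiken, {\em SIAM J. Algebraic Discrete Methods} {\bf 3}, 319 (1982).

\bibitem{Good1960}
I. J. Good, {\em Proc. Cambridge Philos. Soc.} {\bf 56}, 367 (1960).

\bibitem{Chaumont2016}
L. Chaumont and R. Liu, {\em Trans. Amer. Math. Soc.} {\bf 368}, 2723 (2016); arXiv:1302.0195.

\bibitem{Athreya1972}
K. B. Athreya and P. E. Ney, {\em Branching Processes} (Springer, Berlin, 1972), Chaps.~I and V.

\bibitem{Darling2008}
R. W. R. Darling and J. R. Norris, {\em Probab. Surv.} {\bf 5}, 37 (2008).

\bibitem{Wasserman2020}
L. Wasserman, A. Ramdas, and S. Balakrishnan, {\em Proc. Natl. Acad. Sci. USA} {\bf 117}, 16880 (2020).

\bibitem{Lehmann2005}
E. L. Lehmann and J. P. Romano, {\em Testing Statistical Hypotheses}, 3rd ed. (Springer, New York, 2005), Sec.~4.3.

\end{thebibliography}
\end{document}
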